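\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Extended Expected Value\\ under Background Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine when expected value extends to a complete ranking of heavy-tailed gambles that obeys stochastic dominance and mixture independence, respects rescalings and sign reversals of payoffs, and is unaffected by independent background risks. For gambles with a finite moment of order $p$ and background risks with a finite moment of order $q\geq p$, such a ranking exists if and only if $p+q\geq 1$. When every gamble must be ranked, integrability is the exact tail restriction on background risks.
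\end{abstract}

\section{Introduction}\label{s1}

Suppose you hold a ticket for the following game. A fair coin is tossed. On heads, the ticket is exchanged for one unit of utility. On tails, it is exchanged for two new tickets, which are played independently under the same rule. With probability one you eventually run out of tickets and leave with a finite amount. What is the ticket worth? Its expected payoff is infinite, which does not tell you how it compares with other gambles of infinite mean. You may therefore decide to give it a value $v$ in some richer system of numbers. If you average over the coin and add up the values of independent tickets, you find $v=\frac12+\frac12(v+v)$, and hence $0=\frac12$. Infinite numbers are of no help here. Yet we will see that they do allow you to evaluate the St.~Petersburg game, along with all its mixtures and independent sums, without contradiction.

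This paper locates the boundary between these two situations. The underlying problem is to extend expected value to gambles that have none, while keeping the principles that recommend it. \citet{G25} shows that a complete ranking can combine the usual dominance and independence principles with affine symmetry: comparisons are preserved when payoffs are rescaled or shifted by a sure amount, and reversed when payoffs change sign. But what an agent receives from the rest of the world is seldom a sure amount. If she is to consider one decision at a time, her comparisons must also survive the addition of an independent \emph{random} amount. To our knowledge, it has remained open for which gambles and which background risks this is possible.

Our answer involves four axioms. \textsc{Dominance} and \textsc{Independence} are standard. \textsc{Symmetry} deals with rescalings and sign reversals, and \textsc{Stationarity} with background risks. We analyze them by reading the tail probabilities of a gamble as a deterministic flow in continuous time. A background risk then postpones the difference between two flows by a random delay, and a rescaling changes the unit of time. Discounting flows exponentially, at a rate that tends to zero, accommodates both operations as long as the tails are not too heavy. Beyond that point, we show that no criterion does.

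We obtain two main results. First, if gambles have a finite moment of order $p$ and background risks a finite moment of order $q\geq p$, then the axioms are consistent exactly when
\[p+q\ \geq\ 1.\]
Below this line, invariance under a single rescaling, such as doubling all payoffs, is already too much. When any gamble can also serve as a background risk, the critical exponent is thus $1/2$. Second, suppose that all gambles are to be ranked. Then every integrable background risk can be disregarded, and no larger class defined by bounds on tails has this property. Neither result assumes continuity or a numerical representation.

Related literature. The Pasadena game of \citet{NH04} has prompted many extensions of expected value, including the relative expectations of \citet{C08}, the weak expectations of \citet{E08}, and their combination by \citet{LV16}. These criteria leave some pairs of gambles unranked. \citet{O25} assigns hyperreal expectations, which yield a complete ranking once an ultrafilter is fixed. \citet{SSK09} show that additivity over arbitrarily dependent variables conflicts with dominance and indifference between identically distributed variables. This is one reason to focus on independent sums. The closest work is that of \citet{G24,G25}, who constructs complete rankings for unbounded utility and proves the consistency of affine symmetry. The case $p=0$, $q=1$ of our first theorem replaces his sure shifts with arbitrary integrable risks, and our second theorem shows that this is optimal.\footnote{We recall that an argument with stable laws, directed against the conjunction of sign reversal with unrestricted background risks, has circulated in unpublished notes by Goodsell. We have no precise reference for it and claim no priority for that special case.}

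A second literature studies background risk through real-valued evaluations. \citet{T18} and \citet{PST20} show that independent noise can turn a ranking by means into stochastic dominance. \citet{MPST24} characterize the statistics of bounded gambles that are monotone and additive over independent sums, and interpret additivity as stationarity with respect to random delays. \citet{FMT19} prove that, on gambles with a finite moment of order $p$, such statistics are multiples of the mean if $p\geq1$ and vanish if $p<1$. Their impossibility relies on values being real numbers. We show that, for mixture-linear evaluations with values in an arbitrary totally ordered vector space, the threshold is $1/2$ instead of $1$.

Several of our tools have precedents. \citet{BV24} evaluate uncertain prospects through exponentially discounted deterministic flows in continuous time. Comparing flows as the discount rate vanishes is Abel summation, which \citet{JV18} use as a welfare criterion. The description of independent preferences by cones is classical; see \citet{DMO04}. Our completion argument is a variant of the extension theorems for commuting transformations of \citet{P14} and \citet{CC24}. The convolution identity behind our second theorem is in the spirit of the factorization theorem of \citet{C59}. We prove all the versions that we need.

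Sections \ref{s2} and \ref{s3} set up the framework and the axioms. Section \ref{s4} states and discusses the results. Section \ref{s5} returns to the ticket to show how the axioms come into conflict. The appendices contain the proofs.

\section{Framework}\label{s2}

Payoffs are real numbers, measured in units of utility. A \emph{gamble} is a Borel probability measure on $\R$. We write $\sP$ for the set of gambles and $\delta_x$ for the sure payoff $x$. The \emph{tail} of $\mu\in\sP$ is the function $T_\mu(t)=\mu\{x:|x|>t\}$, $t\geq0$. For $p>0$, let $\sP^p$ collect the gambles with $\int|x|^p\,d\mu(x)<\infty$, and let $\sP^0=\sP$.

Gambles can be combined in three ways. The mixture $\theta\mu+(1-\theta)\nu$ plays $\mu$ with probability $\theta$ and $\nu$ otherwise. The convolution $\mu*\nu$ pays the sum of independent draws from $\mu$ and $\nu$. For $a\neq0$, the gamble $D_a\mu$ pays $a$ times a draw from $\mu$. These operations extend to finite signed and complex measures. We write $\check m=D_{-1}m$ and call $m$ \emph{even} if $\check m=m$.

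A \emph{domain} is a set $\sD\subseteq\sP$ that contains all sure payoffs and is closed under the three operations. Each $\sP^p$ is a domain. A \emph{preference} on $\sD$ is a complete and transitive binary relation $\succsim$ on $\sD$.

For a finite signed measure $m$ of total mass zero, let $g_m(t)=m(t,+\infty)$ for all $t\in\R$. This function is right-continuous, so its values almost everywhere determine $m$. For every finite signed measure $n$, we have
\begin{equation}\label{e1}
g_{m*n}(t)\ =\ (g_m*n)(t)\ =\ \int g_m(t-s)\,dn(s).
\end{equation}
We write $\mu\geq_1\nu$ if $g_{\mu-\nu}\geq0$. This is first-order stochastic dominance. We write $\mu>_1\nu$ if in addition $\mu\neq\nu$ or, equivalently, $\int g_{\mu-\nu}>0$. By Formula (\ref{e1}), both relations are preserved by convolution with any gamble.

The \emph{flow} of a gamble $\mu$ is the deterministic stream that pays at rate $f_\mu(t)=\mu(t,+\infty)-\mu(-\infty,-t)$ at each time $t\geq0$. If $\mu$ has a mean, this mean is the undiscounted total of the flow. For $\lambda>0$, the discounted total is always finite and equals
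\[
U_\lambda(\mu)=\int_0^\infty e^{-\lambda t}f_\mu(t)\,dt=\int u_\lambda\,d\mu,
\qquad\text{where}\quad u_\lambda(x)=\int_0^x e^{-\lambda|t|}\,dt .
\]
We extend $U_\lambda$ linearly to signed measures. For $m$ of mass zero and $a>0$,
\begin{equation}\label{e2}
U_\lambda(m)=\int_\R e^{-\lambda|t|}g_m(t)\,dt,\quad
U_\lambda(D_am)=a\,U_{a\lambda}(m),\quad
U_\lambda(\check m)=-U_\lambda(m).
\end{equation}

\section{Axioms}\label{s3}

Fix a domain $\sD$. On gambles with a mean, the ranking by expected value satisfies each of the four axioms below. The first one says that moving probability toward higher payoffs is an improvement.

\textsc{Dominance:} For all $\mu,\nu\in\sD$, if $\mu>_1\nu$, then $\mu\succ\nu$.

The second is the von Neumann--Morgenstern axiom. It only involves finite mixtures.

\textsc{Independence:} For all $\mu,\nu,\rho\in\sD$ and $\theta\in(0,1)$, $\mu\succsim\nu$ if and only if $\theta\mu+(1-\theta)\rho\succsim\theta\nu+(1-\theta)\rho$.

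The third axiom refers to a set $\sB\subseteq\sD$ of \emph{background risks}. It allows the agent to disregard any such risk when it is independent of the gambles she is comparing.

\textsc{$\sB$-Stationarity:} For all $\mu,\nu\in\sD$ and $\zeta\in\sB$, $\mu\succsim\nu$ if and only if $\mu*\zeta\succsim\nu*\zeta$.

Formula (\ref{e1}) explains the name. For gambles with nonnegative payoffs, $g_{\mu-\nu}$ is the difference between the two flows, and $\zeta$ postpones it by a random delay. The axiom then requires postponement not to affect the comparison, as in \citet{K60} for sure delays and \citet{MPST24} for random ones.

The last axiom says that no size of stakes plays a special role and that losses are treated as mirror images of gains. We first state it for a single number $a\neq0$.

\textsc{$a$-Symmetry:} For all $\mu,\nu\in\sD$, the ranking $\mu\succsim\nu$ is equivalent to $D_a\mu\succsim D_a\nu$ if $a>0$, and to $D_a\nu\succsim D_a\mu$ if $a<0$.

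\textsc{Symmetry} is the requirement that \textsc{$a$-Symmetry} hold for every $a\neq0$. Together with \textsc{Stationarity} for sure payoffs, it amounts to the affine symmetry principles of \citet{G25}.

\section{Main results}\label{s4}

Say that a preference on $\sD$ is \emph{patient} if, for all $\mu,\nu\in\sD$,
\[
\liminf_{\lambda\downarrow0}\ [U_\lambda(\mu)-U_\lambda(\nu)]\ \geq\ 0\quad\Longrightarrow\quad\mu\succsim\nu,
\]
with $\mu\succ\nu$ whenever the inequality is strict.

\begin{thm}\label{t1}
Let $0\leq p\leq q<\infty$. The following are equivalent:
\begin{itemize}
\item[(a)] $p+q\geq1$.
\item[(b)] Some patient preference on $\sP^p$ satisfies \textsc{Dominance}, \textsc{Independence}, \textsc{$\sP^q$-Stationarity} and \textsc{Symmetry}.
\item[(c)] Some preference on $\sP^p$ satisfies \textsc{Dominance}, \textsc{Independence}, \textsc{$\sP^q$-Stationarity} and \textsc{$a$-Symmetry} for at least one $a\notin\{0,1\}$.
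\end{itemize}
\end{thm}

The restriction $q\geq p$ only ensures that adding a background risk does not lead outside the domain. Patience guarantees that the preference in (b) extends expected value. More generally, by Formula (\ref{e2}) and dominated convergence, it ranks $\mu$ and $\nu$ by the sign of $\int g_{\mu-\nu}$ whenever $g_{\mu-\nu}$ is integrable. Also, if $\int_0^Rf_\mu$ converges to a real number $v$ as $R\to\infty$, then $U_\lambda(\mu)\to v$ and so $\mu\sim\delta_v$. Thus, for $p<1$, the Pasadena game is worth its weak expectation $\ln2$, and the St.~Petersburg game is preferred to every sure payoff. For $p=q=1/2$, both games and the Cauchy distribution are available as gambles and as background risks at the same time.

On the domain of all gambles, Theorem \ref{t1} allows $q=1$ and no smaller exponent. This leaves room for background risks that barely fail to have a mean, such as those with a tail of order $1/(t\ln t)$. The next result rules them out. Say that $\sB\subseteq\sP$ is \emph{solid} if $\zeta\in\sB$ and $T_{\zeta'}\leq T_\zeta$ imply $\zeta'\in\sB$.

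\begin{thm}\label{t2}
Let $\sB\subseteq\sP$ be solid. The following are equivalent:
\begin{itemize}
\item[(a)] $\sB\subseteq\sP^1$.
\item[(b)] Some patient preference on $\sP$ satisfies \textsc{Dominance}, \textsc{Independence}, \textsc{$\sB$-Stationarity} and \textsc{Symmetry}.
\item[(c)] Some preference on $\sP$ satisfies \textsc{Dominance}, \textsc{Independence}, \textsc{$\sB$-Stationarity} and \textsc{$(-1)$-Symmetry}.
\end{itemize}
\end{thm}

Our analysis also settles the numerical version of the problem, in which no symmetry is imposed. An \emph{extended expectation} on $\sP^p$ is a function $V$ from $\sP^p$ to a totally ordered real vector space such that $\mu>_1\nu$ implies $V(\mu)>V(\nu)$ and, for all $\mu,\nu\in\sP^p$ and $\theta\in[0,1]$,
\[
V(\theta\mu+(1-\theta)\nu)=\theta V(\mu)+(1-\theta)V(\nu),\qquad V(\mu*\nu)=V(\mu)+V(\nu).
\]

\begin{cor}\label{c3}
An extended expectation on $\sP^p$ exists if and only if $p\geq1/2$. It can then be chosen so that $V(\mu)=\left(\int x\,d\mu(x)\right)V(\delta_1)$ for all $\mu\in\sP^p\cap\sP^1$.
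\end{cor}

What must an agent give up if she wants to rank all gambles and disregard all background risks? Giving up \textsc{Dominance} is enough, since she could be indifferent between everything. There are three more interesting ways out.

\begin{prop}\label{p4}
On the domain $\sP$, \textsc{Dominance} and \textsc{$\sP$-Stationarity} are satisfied by each of the following:
\begin{itemize}
\item[(i)] some preference that satisfies \textsc{Independence} and ranks the gambles in $\sP^1$ by their means;
\item[(ii)] some preference that satisfies \textsc{Symmetry};
\item[(iii)] some reflexive and transitive relation that satisfies \textsc{Independence} and \textsc{Symmetry}.
\end{itemize}
\end{prop}

The preference in (i) is scale invariant on gambles with a mean. By Theorem \ref{t1}, it must nevertheless change its verdict on some pair of heavy-tailed gambles when the stakes are doubled.

The impossibility parts of the two theorems only use one direction of \textsc{Stationarity}, namely that $\mu\succsim\nu$ implies $\mu*\zeta\succsim\nu*\zeta$. For $a>0$, they also only use nonnegative payoffs, and so apply to preferences over random waiting times. The existence parts rely on Zorn's lemma to decide the comparisons that patience leaves open. We do not describe the set of all preferences satisfying the axioms.

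The proofs run as follows. Appendix \ref{A} associates with an independent preference a cone of signed measures and a subspace $N$ of indifferences. Under \textsc{Stationarity}, $N$ is closed under convolution with differences of background risks. Appendix \ref{B} shows that $U_\lambda$ is asymptotically additive when $p+q\geq1$. Background risks then have no effect in the limit, and only the rescalings, which commute, need attention when the ranking is completed. Appendix \ref{C} factors a strict dominance comparison into two measures with tails of order $t^{-\alpha}$ and $t^{-(1-\alpha)}$, in such a way that \textsc{$a$-Symmetry} forces the first factor to be a matter of indifference. Appendix \ref{D} obtains a similar decomposition from an arbitrary nonintegrable tail. Appendix \ref{E} puts these results together.

\section{Stationarity, symmetry and heavy tails}\label{s5}

The ticket of Section \ref{s1} exhibits the conflict between the axioms in its simplest form. Let $\sigma$ be the distribution of its payoff. The number of unplayed tickets follows a simple symmetric random walk, so the game ends almost surely, and
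\begin{equation}\label{e3}
\sigma\ =\ \tfrac12\,\delta_1+\tfrac12\,\sigma*\sigma .
\end{equation}
The generating function of $\sigma$ is therefore $1-\sqrt{1-s}$. This is a distribution of \citet{S79}, and $T_\sigma(n)=\binom{2n}{n}4^{-n}$ is asymptotic to $1/\sqrt{\pi n}$. So $\sigma$ lies in $\sP^p$ exactly when $p<1/2$.

Suppose that the agent satisfies our axioms and that $\sigma$ is one of her background risks. By \textsc{$(-1)$-Symmetry}, an even gamble is weakly better than $\delta_0$ if and only if it is weakly worse. Completeness makes it indifferent to $\delta_0$. In particular,
\[
\tfrac12\,\check\sigma+\tfrac12\,\sigma\ \sim\ \delta_0\qquad\text{and}\qquad\check\sigma*\sigma\ \sim\ \delta_0 .
\]
Add the background risk $\sigma$ to both sides of the first indifference, and then substitute the second one by \textsc{Independence}. This gives
\begin{equation}\label{e4}
\sigma\ \sim\ \tfrac12\,\check\sigma*\sigma+\tfrac12\,\sigma*\sigma\ \sim\ \tfrac12\,\delta_0+\tfrac12\,\sigma*\sigma .
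\end{equation}
By Formulae (\ref{e3}) and (\ref{e4}) and \textsc{Independence}, we get $\delta_1\sim\delta_0$, against \textsc{Dominance}.

The exponent $1/2$ appears because Formula (\ref{e3}) can be rewritten as
\[(\delta_0-\sigma)*(\delta_0-\sigma)\ =\ \delta_0-\delta_1 .\]
Giving up the ticket is a convolution square root of giving up one unit for sure. Other fractional powers yield factorizations whose exponents add up to one, and this accounts for the line $p+q=1$.

It takes more to dispense with sign reversals. For this we use complex powers. They provide two gambles whose discounted values differ by a positive multiple of $\cos(\pi\log_2\lambda)$. Doubling the payoffs has the same effect on the sign of this difference as doubling $\lambda$: it reverses it. We show that \textsc{Stationarity} and \textsc{$2$-Symmetry} then force indifference, whether or not the agent discounts. From there, the factorization leads again to a violation of \textsc{Dominance}.

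\appendix
\section*{Appendix}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\renewcommand{\thethm}{\thesection\arabic{thm}}
\renewcommand{\theequation}{\thesection\arabic{equation}}

\section{Cones}\label{A}

This appendix translates the axioms into linear algebra and proves an extension lemma. For a domain $\sD$, let
\[W\ =\ \{c(\mu-\nu):\ c>0,\ \mu,\nu\in\sD\}.\]
Since $\sD$ is convex, $W$ is a vector space. A \emph{total cone} is a set $C\subseteq W$ that is closed under addition and multiplication by positive scalars, and satisfies $C\cup(-C)=W$. Every total cone defines a preference satisfying \textsc{Independence} through
\begin{equation}\label{a1}
\mu\succsim\nu\quad\Longleftrightarrow\quad\mu-\nu\in C .
\end{equation}
The set $N=C\cap(-C)$ is a linear subspace, and adding an element of $N$ to a measure does not affect its membership in $C$.

\begin{lemma}\label{lA1}
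Every preference on $\sD$ that satisfies \textsc{Independence} is given by Formula (\ref{a1}) for some total cone $C$. Moreover:
\begin{itemize}
\item[(i)] Under \textsc{$\sB$-Stationarity}, $m*\zeta\in C$ for all $m\in C$ and $\zeta\in\sB$, and $m*n\in N$ for all $m\in N$ and all $n$ in the linear span of $\sB$.
\item[(ii)] Under \textsc{$a$-Symmetry} with $a>0$, $D_am\in C$ for all $m\in C$.
\item[(iii)] Under \textsc{$(-1)$-Symmetry}, every even element of $W$ lies in $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C=\{c(\mu-\nu):c>0,\ \mu\succsim\nu\}$. Completeness gives $C\cup(-C)=W$. If $\mu\succsim\nu$ and $\mu'\succsim\nu'$, two applications of \textsc{Independence} give $\theta\mu+(1-\theta)\mu'\succsim\theta\nu+(1-\theta)\nu'$ for all $\theta\in(0,1)$. So $C$ is closed under addition and is a total cone. Next, suppose $\mu-\nu=c(\mu'-\nu')$ with $c>0$ and $\mu'\succsim\nu'$. For $\theta=1/(1+c)$, we have
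\[
\theta\mu+(1-\theta)\nu'\ =\ \theta\nu+(1-\theta)\mu'\ \succsim\ \theta\nu+(1-\theta)\nu',
\]
and \textsc{Independence} yields $\mu\succsim\nu$. This proves Formula (\ref{a1}).

Part (ii) and the first claim in (i) follow from the definition of $C$. Applying the latter to $m$ and $-m$ gives $m*\zeta\in N$ for $m\in N$ and $\zeta\in\sB$. The second claim in (i) follows because $N$ is a subspace. For (iii), the axiom says that $m\in C$ if and only if $-\check m\in C$. When $m$ is even, $m$ and $-m$ are thus both in $C$ or both outside it, and the latter is impossible.
\end{proof}

Now let $G$ be an abelian group. Let $\sS$ be a set of pairwise commuting endomorphisms of $G$ that contains the identity and is closed under sum and composition. Call $A\subseteq G$ \emph{stable} if $A+A\subseteq A$ and $SA\subseteq A$ for all $S\in\sS$.

\begin{lemma}\label{lA2}
Let $C_0,P\subseteq G$ be stable, with $0\in C_0$ and $C_0\cap(-P)=\varnothing$. There exists a stable set $C\supseteq C_0$ such that $C\cap(-P)=\varnothing$, $C\cup(-C)=G$ and, for all $w\in G$ and $S\in\sS$, $w\in C$ if and only if $Sw\in C$.
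\end{lemma}

\begin{proof}
By Zorn's lemma, there is a maximal set $C$ among the stable sets that contain $C_0$ and are disjoint from $-P$.

\emph{Step 1. $C\cup(-C)=G$.} For $w\in G$, the set $C\cup\{c+Sw:c\in C,\ S\in\sS\}$ is stable and contains $w$. If $w\notin C$, it must therefore meet $-P$. So, if neither $w$ nor $-w$ lies in $C$, there are $c_1,c_2\in C$, $S_1,S_2\in\sS$ and $y_1,y_2\in P$ with
\[c_1+S_1w=-y_1\qquad\text{and}\qquad c_2-S_2w=-y_2 .\]
Apply $S_2$ to the first equality and $S_1$ to the second, and add. Since $S_1$ and $S_2$ commute, we get $S_2c_1+S_1c_2=-(S_2y_1+S_1y_2)$. This element lies in $C\cap(-P)$, a contradiction.

\emph{Step 2. $Sw\in C$ implies $w\in C$.} Let $C'$ collect all $w$ such that $Sw\in C$ for some $S\in\sS$. If $Sw\in C$ and $S'w'\in C$, then $SS'(w+w')\in C$, and $S(S''w)\in C$ for every $S''\in\sS$. So $C'$ is stable. It contains $C$, and it is disjoint from $-P$ because $P$ is stable. Maximality gives $C'=C$.
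\end{proof}

\section{Vanishing discount rates}\label{B}

Here we construct patient preferences. For $\mu\in\sP$ and $R>0$, let
\[I_\mu(R)\ =\ \int\min\{|x|,R\}\,d\mu(x)\ =\ \int_0^RT_\mu(t)\,dt .\]

\begin{lemma}\label{lB1}
For all $\mu,\zeta\in\sP$ and $\lambda>0$, with $R=1/\lambda$,
\[|U_\lambda(\mu*\zeta)-U_\lambda(\mu)-U_\lambda(\zeta)|\ \leq\ 3\,I_\mu(R)\,I_\zeta(R)/R .\]
\end{lemma}

\begin{proof}
For $x,y\in\R$, let
\[\Delta(x,y)=u_\lambda(x+y)-u_\lambda(x)-u_\lambda(y)=\int_0^y\left(e^{-\lambda|x+t|}-e^{-\lambda|t|}\right)dt .\]
The integrand is at most $\min\{\lambda|x|,1\}$ in absolute value. Hence $|\Delta|\leq|x||y|/R$ and $|\Delta|\leq|y|$. By symmetry, $|\Delta|\leq|x|$. Since $|u_\lambda|\leq R$, we also have $|\Delta|\leq3R$. Comparing each of $|x|$ and $|y|$ with $R$, we obtain in all four cases
\[|\Delta(x,y)|\ \leq\ 3\min\{|x|,R\}\min\{|y|,R\}/R .\]
It remains to integrate with respect to $\mu\times\zeta$.
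\end{proof}

\begin{prop}\label{pB2}
Let $\sD$ be a domain and $\sB\subseteq\sD$. Suppose that $I_\mu(R)I_\zeta(R)/R\to0$ as $R\to\infty$ for all $\mu\in\sD$ and $\zeta\in\sB$. Then some patient preference on $\sD$ satisfies \textsc{Dominance}, \textsc{Independence}, \textsc{$\sB$-Stationarity} and \textsc{Symmetry}.
\end{prop}

\begin{proof}
\emph{Step 1. Construction.} Let $G=W$. Let $\sS$ consist of the operators $\sum_{i=1}^kc_iD_{a_i}$ with $k\geq1$ and $c_i,a_i>0$. These commute, include the identity, and are closed under sum and composition. Define
\[
C_0=\Big\{m\in W:\ \liminf_{\lambda\downarrow0}U_\lambda(m)\geq0\Big\},\qquad
P=\Big\{m\in W:\ \liminf_{\lambda\downarrow0}U_\lambda(m)>0\Big\},
\]
where the lower limits may be $+\infty$. Both sets are stable by Formula (\ref{e2}), and $C_0\cap(-P)=\varnothing$. Let $C$ be given by Lemma \ref{lA2}. Since $\sS$ contains the positive scalars, $C$ is a total cone. The associated preference satisfies \textsc{Independence}. It is patient because $C_0\subseteq C$ and $C\cap(-P)=\varnothing$. In particular, for all $m\in W$,
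\begin{equation}\label{b1}
\lim_{\lambda\downarrow0}U_\lambda(m)=0\quad\Longrightarrow\quad m\in N .
\end{equation}

\emph{Step 2. The remaining axioms.} Fix $\mu,\nu\in\sD$ and let $m=\mu-\nu$. If $\mu>_1\nu$, Formula (\ref{e2}) gives $U_\lambda(m)\geq U_1(m)>0$ for all $\lambda\leq1$. Patience then yields \textsc{Dominance}.

Let $\zeta\in\sB$. Applying Lemma \ref{lB1} to $\mu$ and to $\nu$ shows that $U_\lambda(m*\zeta-m)\to0$. By Formula (\ref{b1}), $m*\zeta\in C$ if and only if $m\in C$. This is \textsc{$\sB$-Stationarity}.

For $a>0$, \textsc{$a$-Symmetry} holds because $D_a\in\sS$. Finally, $U_\lambda(m+\check m)=0$ for all $\lambda$, so $m+\check m\in N$. Therefore $m\in C$ if and only if $-\check m\in C$, which is \textsc{$(-1)$-Symmetry}. The other negative values of $a$ follow by composition.
\end{proof}

\section{Power tails}\label{C}

This appendix proves the impossibility behind Theorem \ref{t1}. Say that a finite complex measure $m$ has \emph{order} $\alpha$ if its total variation measure satisfies $|m|\{x:|x|>t\}=O(t^{-\alpha})$ as $t\to\infty$. This property is preserved by linear combinations, convolutions, reflection, and taking real and imaginary parts. Let $\sT^\alpha$ be the set of gambles of order $\alpha$. By the Jordan decomposition, a real measure of order $\alpha$ and mass zero has the form $c(\mu-\nu)$ with $c>0$ and $\mu,\nu\in\sT^\alpha$.

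For $m$ carried by $[0,+\infty)$, let $\widehat m(\lambda)=\int e^{-\lambda t}\,dm(t)$ for $\re\lambda\geq0$. Let $\gamma$ be the exponential distribution with mean one, so that $\widehat\gamma(\lambda)=1/(1+\lambda)$. Note that $\gamma*\gamma>_1\gamma$.

\begin{lemma}\label{lC1}
For each complex $z$ with $0<\re z<1$, there is a finite complex measure $m_z$ on $[0,+\infty)$, of mass zero and order $\re z$, such that
\[\widehat m_z(\lambda)\ =\ \frac{\lambda^z}{1+\lambda}\qquad\text{for }\re\lambda\geq0,\]
where $\lambda^z$ is the principal power. The measure $m_z$ is real if $z$ is real. Moreover, for all $a>0$,
\begin{equation}\label{c1}
m_z*m_{1-z}\ =\ \gamma-\gamma*\gamma\qquad\text{and}\qquad(D_am_z)*\gamma\ =\ a^z\,m_z*D_a\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=\re z$ and $c_z=z/\Gamma(1-z)$. For $s>0$, the measure $\eta_s=\gamma-\gamma*\delta_s$ has density $e^{-t}$ on $[0,s)$ and $(1-e^s)e^{-t}$ on $[s,+\infty)$. Its total variation is $2(1-e^{-s})\leq2\min\{s,1\}$. Hence
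\[m_z\ =\ c_z\int_0^\infty\eta_s\,s^{-1-z}\,ds\]
defines a finite complex measure of mass zero, which is real if $z$ is. If $s\leq t/2$, then $|\eta_s|(t,+\infty)=(1-e^{-s})e^{s-t}\leq\min\{s,1\}e^{-t/2}$. Therefore
\[
|m_z|(t,+\infty)\ \leq\ |c_z|\left(e^{-t/2}\int_0^\infty\min\{s,1\}s^{-1-\alpha}\,ds+2\int_{t/2}^\infty s^{-1-\alpha}\,ds\right)=O(t^{-\alpha}).
\]
For $\lambda>0$, integration by parts gives $c_z\int_0^\infty(1-e^{-\lambda s})s^{-1-z}\,ds=\lambda^z$. Since $\widehat\eta_s(\lambda)=(1-e^{-\lambda s})/(1+\lambda)$, Fubini's theorem yields the formula for $\widehat m_z$ on $(0,+\infty)$. It extends to $\re\lambda\geq0$ by analyticity and continuity.

Both sides of the first identity in Formula (\ref{c1}) have Laplace transform $\lambda/(1+\lambda)^2$. Both sides of the second have Laplace transform $(a\lambda)^z/[(1+a\lambda)(1+\lambda)]$. A measure is determined by its transform, so both identities hold.
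\end{proof}

\begin{prop}\label{pC2}
Let $\alpha\in(0,1)$ and $a\notin\{0,1\}$. Let $\sD$ be a domain with $\sT^\alpha\subseteq\sD$, and let $\sT^{1-\alpha}\subseteq\sB\subseteq\sD$. No preference on $\sD$ satisfies \textsc{Dominance}, \textsc{Independence}, \textsc{$\sB$-Stationarity} and \textsc{$a$-Symmetry}.
\end{prop}

\begin{proof}
Suppose that one does, and let $C$ and $N$ be as in Lemma \ref{lA1}. A real measure of mass zero lies in $W$ if it has order $\alpha$, and in the span of $\sB$ if it has order $1-\alpha$. We will find a gamble $\rho\in\sT^\alpha$ such that
\begin{equation}\label{c2}
(\gamma-\gamma*\gamma)*\rho\ \in\ N .
\end{equation}
This contradicts \textsc{Dominance}, because $\gamma*\gamma*\rho>_1\gamma*\rho$. Since \textsc{$a$-Symmetry} implies \textsc{$a^2$-Symmetry}, it is enough to treat two cases.

\emph{Case 1. $a>0$ and $a\neq1$.} Let $z=\alpha+i\pi/\ln a$, so that $a^z=-a^\alpha$. Let $\rho=D_a\gamma$, and note that $\gamma,\rho\in\sB$. Let $n$ be either $\re m_z$ or $\im m_z$. Then $n\in W$ and, since $a^z$ is real, Formula (\ref{c1}) gives
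\begin{equation}\label{c3e}
(D_an)*\gamma\ =\ -a^\alpha\,n*\rho .
\end{equation}
Suppose $n\in C$. By Lemma \ref{lA1}(i) and (ii), both $n*\rho$ and $(D_an)*\gamma$ lie in $C$. Formula (\ref{c3e}) then shows that $n*\rho\in N$. If $n\notin C$, then $-n\in C$, and the same argument applied to $-n$ gives the same conclusion. So $(\re m_z)*\rho$ and $(\im m_z)*\rho$ both lie in $N$.

Taking real parts in the first identity of Formula (\ref{c1}), we have
\[
(\gamma-\gamma*\gamma)*\rho\ =\ [(\re m_z)*\rho]*\re m_{1-z}\ -\ [(\im m_z)*\rho]*\im m_{1-z}.
\]
The measures $\re m_{1-z}$ and $\im m_{1-z}$ lie in the span of $\sB$. Lemma \ref{lA1}(i) now yields Formula (\ref{c2}).

\emph{Case 2. $a=-1$.} Let $\beta=1-\alpha$, $m=m_\alpha*\check\gamma$ and $n=m_\beta*\check\gamma$. These real measures have mass zero and orders $\alpha$ and $\beta$. By Lemma \ref{lA1}(iii), $m+\check m\in N$. By Lemma \ref{lA1}(i), $(m+\check m)*(n-\check n)\in N$.

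We compute this product with Fourier transforms. For real $\xi$, Lemma \ref{lC1} with $\lambda=-i\xi$ gives $\int e^{i\xi t}\,dm(t)=(-i\xi)^\alpha/(1+\xi^2)$, and similarly for $n$. Hence the transforms of $m+\check m$ and $n-\check n$ are
\[
\frac{2\cos(\pi\alpha/2)\,|\xi|^\alpha}{1+\xi^2}\qquad\text{and}\qquad
\frac{-2i\sin(\pi\beta/2)\operatorname{sgn}(\xi)\,|\xi|^\beta}{1+\xi^2}.
\]
Their product is a positive multiple of $-i\xi/(1+\xi^2)^2$, which is the transform of $(\gamma-\gamma*\gamma)*\check\gamma*\check\gamma$. So Formula (\ref{c2}) holds with $\rho=\check\gamma*\check\gamma$.
\end{proof}

\section{Background risks without a mean}\label{D}

We turn to the impossibility behind Theorem \ref{t2}. Throughout this appendix, $T$ is the tail of a gamble outside $\sP^1$. It is positive, nonincreasing and right-continuous, tends to zero, and satisfies $\int_0^\infty T=+\infty$. No other regularity is assumed.

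Let $\sE$ be the Banach algebra of even finite signed measures, with convolution as product and the total variation norm. Let $\sE_0$ be the ideal of those with mass zero. We identify an integrable function with the measure that has it as density. Call a function $K$ on $\R$ \emph{admissible} if $K(t)=k(|t|)$ for some nonincreasing and right-continuous $k$ on $[0,+\infty)$ with $0\leq k\leq2T$. For instance, $K_0=T(1)\mathbf 1_{(-1,1)}$ is admissible.

\begin{lemma}\label{lD1}
There exist admissible functions $K_1,K_2$ and measures $b_0,b_1,b_2\in\sE_0$ such that
\[K_0\ =\ b_0*K_0+b_1*K_1+b_2*K_2\qquad\text{almost everywhere.}\]
\end{lemma}

\begin{proof}
\emph{Step 1. Construction of $K_1$ and $K_2$.} Let $R_0=0$ and $h_1=1$. Given $R_{k-1}$ and $h_k>0$, choose $R_k\geq R_{k-1}+1$ so large that the function
\[B_k(t)\ =\ \min\{T(|t|),h_k\}\,\mathbf 1_{(-R_k,R_k)}(t)\]
has integral $M_k\geq2^k$. This is possible because $\min\{T,h_k\}$ eventually equals $T$. Then set
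\[L_k=2^{k+3}R_k\qquad\text{and}\qquad h_{k+1}=\min\left\{\frac{h_k}{2},\ \frac{T(R_k)}{2},\ \frac{2^{-k-4}}{L_k}\right\}.\]
Write $j\equiv k$ if $j$ and $k$ have the same parity. For $i=1,2$, let $K_i=\sum_{j\equiv i}B_j$, where $j$ ranges over positive integers. These series converge uniformly, so their sums are nonincreasing and right-continuous functions of $|t|$. If $R_{k-1}\leq|t|<R_k$, then $B_j(t)=0$ for $j<k$ and
\[\sum_{j\geq1}B_j(t)\ \leq\ T(|t|)+2h_{k+1}\ \leq\ T(|t|)+T(R_k)\ \leq\ 2T(|t|).\]
So $K_1$ and $K_2$ are admissible.

\emph{Step 2. An estimate at each scale.} Let $v_k$ be the uniform probability density on $[-L_k,L_k]$, let $d_k=v_k-v_{k+1}$, and let $A_k=\sum_{j\leq k,\,j\equiv k}M_j\geq2^k$. For the index $i\in\{1,2\}$ with $i\equiv k$, define
\[
r_k\ =\ \frac{d_k*K_i}{A_k}-d_k\ =\ \frac1{A_k}\sum_{j\leq k,\,j\equiv k}(d_k*B_j-M_jd_k)\ +\ \frac1{A_k}\sum_{j\geq k+2,\,j\equiv k}d_k*B_j .
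\]
We claim that $\|r_k\|_1\leq2^{-k-1}$.

For the first term, note that $\|v_l*\delta_s-v_l\|_1\leq|s|/L_l$ for all $l$ and $s$. If $j\leq k$, then $B_j$ vanishes outside $(-R_k,R_k)$, so $\|d_k*B_j-M_jd_k\|_1\leq2M_jR_k/L_k$. The first term thus has norm at most $2R_k/L_k=2^{-k-2}$.

For the second term, note that the function $B_j$ has variation at most $2h_j$ on $\R$, so that $\|B_j*\delta_s-B_j\|_1\leq2h_j|s|$. Hence
\[\|d_k*B_j\|_1\ \leq\ \|v_k*B_j-B_j\|_1+\|v_{k+1}*B_j-B_j\|_1\ \leq\ 4h_jL_{k+1}.\]
As $A_k\geq1$, the second term has norm at most $8h_{k+2}L_{k+1}\leq2^{-k-2}$. This proves the claim.

\emph{Step 3. Summation over scales.} For $i=1,2$, let $n_i=\sum_{k\equiv i}d_k/A_k$. The series converges in $L^1$ because $A_k\geq2^k$, and so $n_i\in\sE_0$. Since $K_i$ is bounded, the series $\sum_{k\equiv i}d_k*K_i/A_k$ converges uniformly to $n_i*K_i$. Since $L_k\to\infty$, the telescoping series $\sum_kd_k$ converges uniformly to $v_1$. Therefore
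\[n_1*K_1+n_2*K_2\ =\ v_1+r,\qquad\text{where }r=\sum_{k\geq1}r_k .\]
The function $r$ is even, and $\|r\|_1\leq1/2$ by Step 2.

\emph{Step 4. Removal of the error.} By Step 3,
\[(\delta_0+r)*K_0\ =\ (\delta_0-v_1)*K_0+(K_0*n_1)*K_1+(K_0*n_2)*K_2 .\]
The measure $\delta_0+r$ has an inverse in $\sE$, namely $w=\delta_0+\sum_{l\geq1}(-r)^{*l}$. Convolving the last equality with $w$ proves the lemma, with $b_0=w*(\delta_0-v_1)$ and $b_i=w*K_0*n_i$ for $i=1,2$. The rearrangements are justified by Fubini's theorem, since each product involves finite measures and one bounded function.
\end{proof}

\begin{prop}\label{pD2}
Let $\sB\subseteq\sP$ be solid and not contained in $\sP^1$. No preference on $\sP$ satisfies \textsc{Dominance}, \textsc{Independence}, \textsc{$\sB$-Stationarity} and \textsc{$(-1)$-Symmetry}.
\end{prop}

\begin{proof}
Suppose that one does. Let $N$ be as in Lemma \ref{lA1}, and let $T$ be the tail of a gamble in $\sB\setminus\sP^1$. Since the domain is $\sP$, Lemma \ref{lA1}(iii) gives $\sE_0\subseteq N$.

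Let $K(t)=k(|t|)$ be admissible. There is a measure $\kappa\geq0$ on $(0,+\infty)$ with $\kappa(t,+\infty)=k(t)$ for all $t\geq0$. Its mass is $k(0)\leq2$. The gamble $\zeta=\frac12\kappa+(1-\frac12k(0))\delta_0$ has tail $k/2\leq T$, and so does $\check\zeta$. By solidity, $n=\kappa-\check\kappa=2(\zeta-\check\zeta)$ lies in the span of $\sB$. Moreover, $g_n=K$ almost everywhere. By Lemma \ref{lA1}(i) and Formula (\ref{e1}), for every $b\in\sE_0$ we then have $b*n\in N$ and $g_{b*n}=b*K$ almost everywhere.

Apply this to the three terms in Lemma \ref{lD1} and add up. We obtain $m\in N$ with $g_m=K_0$ almost everywhere, that is, $m=T(1)(\delta_1-\delta_{-1})$. Hence $\delta_1\sim\delta_{-1}$, which contradicts \textsc{Dominance}.
\end{proof}

\section{Proofs of the main results}\label{E}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose $p+q\geq1$. Choose $r,s\in[0,1]$ with $r\leq p$, $s\leq q$ and $r+s=1$. We have $\min\{|x|,R\}/R^{1-r}\leq|x|^r$, and the left-hand side tends to zero as $R\to\infty$ if $r<1$. So, for $\mu\in\sP^p$, the ratio $I_\mu(R)/R^{1-r}$ is bounded, and it tends to zero by dominated convergence if $r<1$. The same holds for $I_\zeta(R)/R^{1-s}$, with $\zeta\in\sP^q$ and $s$ in place of $r$. At least one of $r$ and $s$ is less than $1$. The product of the two ratios, which is $I_\mu(R)I_\zeta(R)/R$, therefore tends to zero. Proposition \ref{pB2} gives (b), and (b) implies (c).

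Suppose now $p+q<1$. Choose $\alpha$ with $p<\alpha<1-q$. Then $\sT^\alpha\subseteq\sP^p$ and $\sT^{1-\alpha}\subseteq\sP^q$, and Proposition \ref{pC2} shows that (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Theorem \ref{t1} with $p=0$ and $q=1$ shows that (a) implies (b). Clearly (b) implies (c). By Proposition \ref{pD2}, (c) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
Suppose $p\geq1/2$, and take the cone $C$ constructed in Proposition \ref{pB2} for $\sD=\sB=\sP^p$. It makes $W/N$ a totally ordered vector space. Let $V(\mu)$ be the class of $\mu-\delta_0$. Then $V$ is linear in mixtures and, by \textsc{Dominance}, strictly increasing. By Lemma \ref{lB1} and Formula (\ref{b1}), $\mu*\nu-\mu-\nu+\delta_0\in N$, so $V$ is additive. If $\mu$ has mean $c$, then $U_\lambda(\mu-\delta_0-c(\delta_1-\delta_0))\to0$, and hence $V(\mu)=cV(\delta_1)$.

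Conversely, suppose that $V$ is an extended expectation on $\sP^p$ with $p<1/2$. Linearity in mixtures implies that $\Lambda(c(\mu-\nu))=c(V(\mu)-V(\nu))$ defines a linear map on $W$. By additivity, $\Lambda((\mu-\nu)*(\mu'-\nu'))=0$ for all $\mu,\nu,\mu',\nu'\in\sP^p$. Now $m_{1/2}\in W$, and $m_{1/2}*m_{1/2}=\gamma-\gamma*\gamma$ by Lemma \ref{lC1}. So $V(\gamma)=V(\gamma*\gamma)$, although $\gamma*\gamma>_1\gamma$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
(i) Let $G=W$ for the domain $\sP$, and let $\sS$ consist of the convolutions with nonzero finite positive measures. Among the measures $m\in W$ for which the negative part of $g_m$ is integrable, let $C_0$ collect those with $\int g_m\in[0,+\infty]$ and $P$ those with $\int g_m\in(0,+\infty]$. Both sets are stable by Formula (\ref{e1}) and Tonelli's theorem, and $C_0\cap(-P)=\varnothing$. Lemma \ref{lA2} provides a total cone $C$ such that $m\in C$ if and only if $m*\zeta\in C$, for all $\zeta\in\sP$. The associated preference satisfies \textsc{Independence} and \textsc{$\sP$-Stationarity}. It satisfies \textsc{Dominance} because $\mu>_1\nu$ implies $\mu-\nu\in P$. It ranks $\sP^1$ by means because, on this set, $g_{\mu-\nu}$ is integrable and its integral is the difference between the means.

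(ii) Let $G$ be the group of formal differences $[\mu]-[\nu]$ of the commutative monoid $(\sP,*)$. Thus $[\mu*\nu]=[\mu]+[\nu]$, and $[\mu]=[\nu]$ if and only if $\mu*\zeta=\nu*\zeta$ for some $\zeta\in\sP$. Each $D_a$ induces an endomorphism of $G$. Let $\sS$ consist of the nonempty finite sums of those with $a>0$. Let $C_0$ collect the differences $[\rho]-[\rho']$ with $\rho$ and $\rho'$ even, and $P$ the differences $[\mu]-[\nu]$ with $\mu>_1\nu$. Both sets are stable.

Suppose that $C_0$ meets $-P$. Then $\mu*\rho*\zeta=\nu*\rho'*\zeta$ for some $\mu>_1\nu$, some even $\rho,\rho'$ and some $\zeta$. Convolving with $\check\nu*\check\zeta$ gives
\[\nu*\check\nu*\rho'*\zeta*\check\zeta\ =\ \mu*\check\nu*\rho*\zeta*\check\zeta\ >_1\ \nu*\check\nu*\rho*\zeta*\check\zeta .\]
The first and last gambles are even. This is impossible, since $U_1$ vanishes on even gambles and is strictly increasing for $>_1$.

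So Lemma \ref{lA2} applies. With the set $C$ that it provides, let $\mu\succsim\nu$ if $[\mu]-[\nu]\in C$. This preference satisfies \textsc{Dominance}, \textsc{$\sP$-Stationarity} and \textsc{$a$-Symmetry} for all $a>0$. Moreover, $[\check\nu]-[\check\mu]$ and $[\mu]-[\nu]$ differ by $[\nu*\check\nu]-[\mu*\check\mu]$, which lies in the subgroup $C_0\subseteq C$. This gives \textsc{$(-1)$-Symmetry}, and hence \textsc{Symmetry}.

(iii) Let $\mu\succsim\nu$ if $\mu*\zeta\geq_1\nu*\zeta$ for some $\zeta\in\sP$, as in \citet{PST20}. This relation is reflexive. Transitivity and \textsc{$\sP$-Stationarity} hold because convolution is commutative and preserves $\geq_1$. \textsc{Dominance} holds because convolution preserves $>_1$. \textsc{Independence} holds because mixing with a common gamble multiplies $\mu-\nu$ by a positive number. For \textsc{$a$-Symmetry}, replace $\zeta$ with $D_a\zeta$.
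\end{proof}

\end{document}
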